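\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obser}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ret}{\mathrm{Ret}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the structure theorem for involutive solutions of the Yang-Baxter equation of multipermutation level 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yang-Baxter equation, involutive solution, multipermutation level, left quasigroup, isotope, mediality.}
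\subjclass[2020]{Primary: 16T25. Secondary: 20N02, 20B25.}


\begin{abstract}
Jedli\v cka, Pilitowska and Zamojska-Dzienio proved that the non-degenerate involutive solutions of the Yang-Baxter equation of multipermutation level at most 2 are exactly those built from a family of abelian groups, a matrix of constants and a permutation subject to one identity. We give a short self-contained proof, for sets of any cardinality. It rests on a single change of variables, which turns the braid relation into that identity and yields non-degeneracy at the same time. The characterization of these solutions by mediality and their canonical square-free form follow from the same lemma.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation comes from mathematical physics, where its unknown is a linear operator on the tensor square of a vector space. Drinfeld \cite{Dr} proposed to look at the operators induced by a mapping $r\colon X^2\to X^2$, where $X$ is a basis. For them the equation is the \emph{braid relation}
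\begin{equation}\label{eq:braid}
(\id\times r)(r\times \id)(\id\times r)=(r\times \id)(\id\times r)(r\times \id).
\end{equation}
Write $r(x,y)=(\sigma_x(y),\tau_y(x))$. One calls $r$ \emph{non-degenerate} when all $\sigma_x$ and $\tau_y$ are permutations of $X$, \emph{involutive} when $r^2=\id$, and \emph{square-free} when it fixes every pair $(x,x)$.

\begin{convention}
A \emph{solution} $(X,\sigma,\tau)$ is a non-empty set $X$, finite or not, with a non-degenerate involutive mapping $r$ satisfying \eqref{eq:braid}.
\end{convention}

Put $x\sim y$ if $\sigma_x=\sigma_y$; in a solution this is the same as $\tau_x=\tau_y$ \cite[Proposition 2.2]{ESS}. Following Etingof, Schedler and Soloviev \cite[Section 3.2]{ESS}, the solution induced on $X/\mathord{\sim}$ is called the \emph{retraction} $\Ret(X)$, and $X$ has \emph{(multipermutation) level at most $2$} if $\Ret(\Ret(X))$ is a single point. A solution is \emph{distributive} if, for all $x,y\in X$,
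\begin{equation}\label{eq:dist}
\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\sigma_x\quad\text{and}\quad \tau_x\tau_y=\tau_{\tau_x(y)}\tau_x.
\end{equation}

Square-free solutions of level 2 were studied by Gateva-Ivanova and Cameron \cite{GIC12}. The general case is the main theorem of Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite{JPZ}. It says that the distributive solutions are the disjoint unions of abelian groups acting on one another by translations, and that the solutions of level at most 2 are precisely those with $\sigma_x=L_x\pi$, where $(X,L,R)$ is a distributive solution and $\pi$ is a permutation such that
\begin{equation}\label{eq:pi}
L_{\pi(y)}\pi L_x=L_{\pi(x)}\pi L_y\quad\text{for all }x,y\in X.
\end{equation}
Moreover, one may take $\pi=\sigma_e$, for any $e\in X$. (In \cite{JPZ} these statements are worded with ``level 2'', which there includes the lower levels.)

The proof in \cite{JPZ} compares several identities on left quasigroups, racks and biracks, and it treats the passage from $\sigma$ to $L$ and the passage back by separate calculations. To return to solutions it uses Rump's theorem \cite{Rump05} that a cycle set with a bijective squaring map gives a non-degenerate solution. Rump \cite{Rump22} later recast the construction in terms of transvection torsors and attached a unique square-free solution to each solution of level at most 2. Hora, Jedli\v cka and Pilitowska \cite{HJP} extended this to non-involutive solutions, by means of a list of auxiliary identities, some of them obtained with an automated prover. We know \cite{Rump22} only through the account in \cite{HJP}, so our comparisons of proofs refer to \cite{JPZ} and \cite{HJP}.

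Our contribution is the observation that \eqref{eq:pi} is the first component of the braid relation, written in the variables $\tau_y(x)$ and $y$ instead of $x$ and $y$ [Lemma \ref{lm:key}]. The change of variables is available before one knows that $r$ is a solution, and it is reversible. Hence one lemma serves for all three parts of the theorem: with $\pi=\id$ for distributive solutions, with an arbitrary $\pi$ for the construction, and with $\pi=\sigma_e$ for its completeness. Non-degeneracy is read off from a formula for $\tau_y$. Racks, biracks and Rump's theorem are not needed, and the retraction enters only through the definition of the level.

In Section 2 we reprove the known reduction of the braid relation to its first component. Section 3 contains the change of variables. In Section 4 we deduce the main theorem [Theorem \ref{th:main}], and then the two characterizations that accompany it in \cite{JPZ} [Theorem \ref{th:char}]. Section 5, which is not needed for these proofs, recovers the known isomorphism criteria. The computer enumeration of \cite{JPZ} is not discussed.

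\section{Left quasigroups}

An involutive mapping is determined by its first component, so we work with that component alone. By a \emph{left quasigroup} $(X,\sigma)$ we mean a non-empty set $X$ with a family $(\sigma_x)_{x\in X}$ of permutations of $X$. As before, $x\sim y$ stands for $\sigma_x=\sigma_y$. Define $r\colon X^2\to X^2$ by
\begin{equation}\label{eq:r}
r(x,y)=(v,u)\quad\Leftrightarrow\quad v=\sigma_x(y)\ \text{ and }\ x=\sigma_v(u),
\end{equation}
and put $\tau_y(x)=u=\sigma_v^{-1}(x)$. Exchanging $(x,y)$ with $(v,u)$ exchanges the two equations, so $r$ is involutive. Conversely, every involutive mapping with first component $\sigma$ satisfies \eqref{eq:r}. We say that $(X,\sigma)$ is a solution if $(X,\sigma,\tau)$ is one.

The next lemma is well known, see \cite[Proposition 2.2]{ESS} and \cite[Proposition 1]{Rump05}. The mapping $J$ in its proof is a mirror image of the one in \cite[Proposition 1.7]{ESS}.

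\begin{lemma}\label{lm:braid}
For a left quasigroup $(X,\sigma)$, the braid relation is equivalent to
\begin{equation}\label{eq:first}
\sigma_x\sigma_y=\sigma_v\sigma_u\quad\text{whenever } r(x,y)=(v,u).
\end{equation}
\end{lemma}
\begin{proof}
At $(x,y,z)$, the two sides of \eqref{eq:braid} have first components $\sigma_x\sigma_y(z)$ and $\sigma_v\sigma_u(z)$. Conversely, assume \eqref{eq:first} and consider the bijection $J(x,y,z)=(x,\sigma_x(y),\sigma_x\sigma_y(z))$ of $X^3$. By \eqref{eq:r} and \eqref{eq:first},
\[
J(r(x,y),z)=(\sigma_x(y),\,x,\,\sigma_x\sigma_y(z))\quad\text{and}\quad
J(x,r(y,z))=(x,\,\sigma_x\sigma_y(z),\,\sigma_x(y)).
\]
Thus $J$ conjugates $r\times\id$ and $\id\times r$ to the transpositions $(12)$ and $(23)$ of the coordinates, and these satisfy the braid relation.
\end{proof}

\section{2-permutational left quasigroups}

Here we rewrite Condition \eqref{eq:first} in the case when all the permutations $\sigma_x$ agree modulo $\sim$. The first two terms below are taken from \cite{JPZ}.

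\begin{de}
A left quasigroup $(X,\sigma)$ is \emph{$2$-permutational} if $\sigma_x(y)\sim\sigma_z(y)$, and \emph{$2$-reductive} if $\sigma_x(y)\sim y$, for all $x,y,z\in X$. A permutation $\pi$ of $X$ is a \emph{shift} of $(X,\sigma)$ if
\[
\sigma_x(y)\sim\pi(y)\quad\text{for all }x,y\in X.
\]
\end{de}

So $2$-reductivity says that $\id$ is a shift. A left quasigroup with a shift is $2$-permutational, and in a $2$-permutational one every $\sigma_e$ is a shift.

\begin{obser}\label{ob}
\leavevmode
\begin{enumerate}
\item A solution has level at most $2$ if and only if it is $2$-permutational.
\item Let $(X,L)$ be a left quasigroup, $\pi$ a permutation of $X$ and $\sigma_x=L_x\pi$. Then $\pi$ is a shift of $(X,\sigma)$ if and only if $(X,L)$ is $2$-reductive.
\end{enumerate}
\end{obser}
\begin{proof}
Both conditions in (1) say that all $\sigma_x$ induce the same mapping of $X/\mathord{\sim}$ (cf.\ \cite[Proposition 4.7]{GI18}). In (2), the families $\sigma$ and $L$ define the same relation $\sim$, and both conditions say that $L_x(\pi(y))\sim\pi(y)$ for all $x,y$.
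\end{proof}

\begin{lemma}\label{lm:key}
Let $\pi$ be a shift of a left quasigroup $(X,\sigma)$. Then $\tau_y=\sigma_{\pi(y)}^{-1}$ for every $y\in X$, and $(X,\sigma)$ is a solution if and only if
\begin{equation}\label{eq:sym}
\sigma_{\pi(u)}\sigma_y=\sigma_{\pi(y)}\sigma_u\quad\text{for all }u,y\in X.
\end{equation}
\end{lemma}
\begin{proof}
Let $r(x,y)=(v,u)$. By \eqref{eq:r},
\[
v=\sigma_x(y)\sim\pi(y)\quad\text{and}\quad x=\sigma_v(u)\sim\pi(u).
\]
Hence $u=\sigma_{\pi(y)}^{-1}(x)$, so $\tau_y=\sigma_{\pi(y)}^{-1}$. In particular, $r$ is non-degenerate and $(u,y)$ runs over $X^2$ when $(x,y)$ does. Further, $\sigma_x\sigma_y=\sigma_{\pi(u)}\sigma_y$ and $\sigma_v\sigma_u=\sigma_{\pi(y)}\sigma_u$. Thus \eqref{eq:first} is \eqref{eq:sym}, and Lemma \ref{lm:braid} applies.
\end{proof}

For $\pi=\id$ the lemma reads as follows.

\begin{corollary}\label{cor:red}
A $2$-reductive left quasigroup $(X,\sigma)$ has $\tau_y=\sigma_y^{-1}$, and it is a solution if and only if the permutations $\sigma_x$ commute.
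\end{corollary}

\begin{example}
Let $X=\Z_4$ and $\sigma_x(y)=1+2x+\varepsilon y$, where $\varepsilon=\pm1$. Then $\sim$ is congruence modulo $2$, so $\pi=\sigma_0$ is a shift and $\id$ is not. The element $\sigma_{\pi(u)}\sigma_y(z)=z+3+\varepsilon+2(u+y)$ is symmetric in $u$ and $y$. We obtain the two non-distributive solutions of level 2 and size 4 listed in \cite{JPZ}.
\end{example}

\section{Solutions}

We can now prove the main theorem. The data describing a distributive solution are those of \cite[Section 3]{JPZ}.

\begin{de}
A \emph{trivial affine mesh} consists of abelian groups $A_j$, indexed by a non-empty set $I$, and elements $c_{i,j}\in A_j$, for $i,j\in I$, such that each $A_j$ is generated by $\{c_{i,j}\mid i\in I\}$. Its \emph{sum} is the disjoint union of the groups, with
\[
\sigma_x(y)=y+c_{i,j}\quad\text{and}\quad\tau_y(x)=x-c_{j,i}\qquad\text{for }x\in A_i,\ y\in A_j.
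\]
\end{de}

The statement below comprises Theorems 6.12, 7.8 and 7.12 of \cite{JPZ}, together with the converses on which Algorithms 7.10 and 7.13 there are based.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item The distributive solutions, the $2$-reductive solutions and the sums of trivial affine meshes form the same class. The groups of the mesh are the orbits of $\langle\sigma_x\mid x\in X\rangle$.
\item Let $(X,L,R)$ be a distributive solution and $\pi$ a permutation of $X$. Then
\[
\sigma_x=L_x\pi,\qquad \tau_y=\pi^{-1}R_{\pi(y)}
\]
define a solution if and only if \eqref{eq:pi} holds. This solution has level at most $2$.
\item Let $(X,\sigma,\tau)$ be a solution of level at most $2$ and $e\in X$. Then
\[
L_x=\sigma_x\sigma_e^{-1},\qquad R_y=\sigma_e\tau_{\sigma_e^{-1}(y)}
\]
define a distributive solution with $L_e=\id$. The permutation $\pi=\sigma_e$ satisfies \eqref{eq:pi}, and $(X,\sigma,\tau)$ arises from $(X,L,R)$ and $\pi$ as in {\rm (2)}.
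\end{enumerate}
\end{theorem}
\begin{proof}
(1) In a distributive solution, $r(x,y)=(v,u)$ implies $\sigma_v\sigma_x=\sigma_x\sigma_y=\sigma_v\sigma_u$, by \eqref{eq:dist} and \eqref{eq:first}. Hence $\sigma_v(u)=x\sim u$. Since $r$ is onto, the solution is $2$-reductive.

In a $2$-reductive solution, the group $G=\langle\sigma_x\mid x\in X\rangle$ is abelian and $\tau_y=\sigma_y^{-1}$, by Corollary \ref{cor:red}. Each orbit $A_i$ of $G$ lies in one class of $\sim$, so $\sigma_x$ is the same element $g_i\in G$ for all $x\in A_i$. Identify every orbit $A_j$ with the abelian group $G/G_j$, where $G_j$ is the stabilizer of a chosen point of $A_j$. Then $g_i$ acts on $A_j$ by adding its image $c_{i,j}\in G/G_j$. These images generate $A_j$, because the $g_i$ generate $G$. So the solution is the sum of a mesh.

In the sum of a mesh, the permutations $\sigma_x=\tau_x^{-1}$ commute, the orbits of the group they generate are the sets $A_j$, and $\sigma_x$ depends only on the orbit of $x$. Hence the sum is $2$-reductive, it is a solution by Corollary \ref{cor:red}, and both laws \eqref{eq:dist} reduce to commutativity.

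(2) By (1) and Observation \ref{ob}, $R_y=L_y^{-1}$ and $\pi$ is a shift of $(X,\sigma)$. Apply Lemma \ref{lm:key}. The second component of $r$ is $\sigma_{\pi(y)}^{-1}=\pi^{-1}R_{\pi(y)}$, as required, and \eqref{eq:sym} is \eqref{eq:pi} multiplied on the right by $\pi$. The level is at most 2 because there is a shift.

(3) The permutation $\pi=\sigma_e$ is a shift, so \eqref{eq:sym} holds and $(X,L)$ is $2$-reductive. For $u=e$, Condition \eqref{eq:sym} gives $\sigma_{\pi(y)}=\sigma_{\pi(e)}L_y$. Substituting this into both sides of \eqref{eq:sym}, we get
\[
\sigma_{\pi(e)}L_uL_y\pi=\sigma_{\pi(e)}L_yL_u\pi.
\]
Thus the $L_x$ commute, and $(X,L)$ is a distributive solution by Corollary \ref{cor:red} and (1). By Lemma \ref{lm:key}, its second component is $L_y^{-1}=\pi\sigma_y^{-1}=\pi\tau_{\pi^{-1}(y)}=R_y$. The formulas of (2) return $\sigma$ and $\tau$, and therefore \eqref{eq:pi} holds.
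\end{proof}

\begin{remark}
Three elementary steps of this proof have appeared before. The cancellation at the start of (1) is recalled in \cite[Section 3]{HJP}. The orbits are made into groups as in \cite[Theorem 3.6]{JPZ}, which goes back to \cite{JPSZ}. The substitution in (3) is the usual one for medial left quasigroups \cite[Lemma 4.2]{JPZ}. For $\pi=\sigma_e$, the necessity of \eqref{eq:sym} is the mediality proved in \cite[Proposition 6.3]{JPZ} and in \cite[Section 3]{HJP}; these are the closest predecessors of Lemma \ref{lm:key} that we know.
\end{remark}

Next come Theorems 7.6 and 7.7 of \cite{JPZ}. A left quasigroup is \emph{medial} if $\sigma_{\sigma_x(y)}\sigma_z=\sigma_{\sigma_x(z)}\sigma_y$ for all $x,y,z\in X$, that is, if \eqref{eq:sym} holds for every $\pi=\sigma_x$. A solution is \emph{trivial} if all $\sigma_x$ equal $\id$.

\begin{theorem}\label{th:char}
A solution has level at most $2$ if and only if it is medial. For such a solution the following are equivalent: it is distributive; it is $2$-reductive; $\tau_y=\sigma_y^{-1}$ for all $y\in X$; its retraction is trivial.
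\end{theorem}
\begin{proof}
If the level is at most 2, every $\sigma_x$ is a shift, and Lemma \ref{lm:key} gives mediality. Conversely, the medial law with $z=\sigma_x^{-1}(w)$ reads
\begin{equation}\label{eq:med}
\sigma_{\sigma_x(y)}\,\sigma_{\sigma_x^{-1}(w)}=\sigma_w\sigma_y.
\end{equation}
Comparing the case $w=x$ with \eqref{eq:first}, we get $\sigma_x^{-1}(x)\sim u=\sigma_v^{-1}(x)$, where $x$ and $v=\sigma_x(y)$ are arbitrary. So the second factor on the left of \eqref{eq:med} equals $\sigma_{\sigma_w^{-1}(w)}$ and does not depend on $x$. Then neither does the first one, and the solution is $2$-permutational.

Each of the four remaining conditions says that $\sigma_x(y)\sim y$ for all $x,y$. For the first this is Theorem \ref{th:main}(1), for the third it follows from $\tau_y=\sigma_{\sigma_x(y)}^{-1}$, and for the other two it is the definition.
\end{proof}

\begin{remark}
Written in the variables $x$ and $v$, Condition \eqref{eq:first} is the \emph{right cyclic law} $\sigma_x\sigma_{\sigma_x^{-1}(v)}=\sigma_v\sigma_{\sigma_v^{-1}(x)}$. Question 6.5 of \cite{JPZ} asks whether an infinite $2$-permutational right cyclic left quasigroup has to be medial. It does: the braid relation holds by Lemma \ref{lm:braid} and the $\tau_y$ are bijective by Lemma \ref{lm:key}, so Theorem \ref{th:char} applies. We claim no priority for this answer.
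\end{remark}

\section{Isomorphisms}

To classify solutions one must also know when two sets of data give isomorphic ones. An \emph{isomorphism} is a bijection $\varphi$ with $\varphi\sigma_x=\sigma'_{\varphi(x)}\varphi$ for all $x$; by \eqref{eq:r} it preserves $\tau$ as well. For meshes the criterion is \cite[Theorem 3.7]{JPZ}.

\begin{proposition}
The sums of trivial affine meshes $(A_j,c_{i,j})_{i,j\in I}$ and $(A'_j,c'_{i,j})_{i,j\in I'}$ are isomorphic if and only if there are a bijection $\rho\colon I\to I'$ and group isomorphisms $\psi_j\colon A_j\to A'_{\rho(j)}$ with $\psi_j(c_{i,j})=c'_{\rho(i),\rho(j)}$ for all $i,j\in I$.
\end{proposition}
\begin{proof}
The union of such $\psi_j$ is an isomorphism. Conversely, an isomorphism $\varphi$ maps each orbit $A_j$ onto an orbit $A'_{\rho(j)}$, and $\varphi(y+c_{i,j})=\varphi(y)+c'_{\rho(i),\rho(j)}$ for $y\in A_j$. Put $\psi_j(y)=\varphi(y)-\varphi(0)$. Then $\psi_j(c_{i,j})=c'_{\rho(i),\rho(j)}$. The elements $c$ with $\psi_j(y+c)=\psi_j(y)+\psi_j(c)$ for all $y\in A_j$ form a subgroup containing every $c_{i,j}$, so $\psi_j$ is additive.
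\end{proof}

The shift $\sigma_e$ in Theorem \ref{th:main} depends on a choice. The idea of replacing it by a canonical permutation is Rump's \cite{Rump22}; see \cite[Sections 5 and 6]{HJP}. Since Lemma \ref{lm:key} allows any shift, it covers this version too.

\begin{theorem}
The formula $\sigma_x=L_xU$ gives a bijection from the pairs consisting of a square-free distributive solution $(X,L)$ and an automorphism $U$ of it onto the solutions of level at most $2$ on $X$. A mapping $\varphi$ is an isomorphism between the solutions given by $(L,U)$ and $(L',U')$ if and only if it is an isomorphism from $L$ to $L'$ and $\varphi U=U'\varphi$.
\end{theorem}
\begin{proof}
If $U$ is an automorphism of a left quasigroup $(X,L)$, then $L_{U(y)}UL_x=UL_yL_x$. So \eqref{eq:pi} holds for $\pi=U$ exactly when the $L_x$ commute. By Theorem \ref{th:main}, every pair thus gives a solution of level at most 2. From $L_x(x)=x$ we get $U^{-1}(x)=\sigma_x^{-1}(x)$. This expresses $U$, and hence $L$, in terms of $\sigma$, which proves injectivity and the claim on isomorphisms.

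For surjectivity, take a solution $(X,\sigma)$ with a shift $\pi$ and put $U(y)=\sigma_{\pi(y)}(y)$, so that $U(y)\sim\pi(y)$. Then
\begin{equation}\label{eq:U}
x=U(y)\quad\Leftrightarrow\quad x=\sigma_x(y),
\end{equation}
since either side implies $x\sim\pi(y)$, and then the two sides coincide. Hence $U$ is bijective, and so it is a shift. Given $x,y\in X$, let $w=U(y)$ and $z=\sigma_{U(x)}(w)$. Then $z\sim U(w)$, and \eqref{eq:U} and \eqref{eq:sym} give
\[
z=\sigma_{U(x)}\sigma_w(y)=\sigma_{U(w)}\sigma_x(y)=\sigma_z(\sigma_x(y)).
\]
By \eqref{eq:U}, $z=U\sigma_x(y)$, that is, $\sigma_{U(x)}U=U\sigma_x$. Therefore $U$ is an automorphism of the $2$-reductive left quasigroup given by $L_x=\sigma_xU^{-1}$. Condition \eqref{eq:sym} for $U$ is \eqref{eq:pi}, so the $L_x$ commute and $(X,L)$ is a distributive solution. It is square-free by \eqref{eq:U}.
\end{proof}

\begin{thebibliography}{9}

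\bibitem{Dr} V.~G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, in: Quantum Groups (Leningrad, 1990), Lecture Notes in Math. 1510, Springer, Berlin, 1992, 1--8.

\bibitem{ESS} P. Etingof, T. Schedler, A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang-Baxter equation}, Duke Math. J. 100 (1999), 169--209; arXiv:math/9801047.

\bibitem{GI18} T. Gateva-Ivanova, \emph{Set-theoretic solutions of the Yang-Baxter equation, braces and symmetric groups}, Adv. Math. 338 (2018), 649--701.

\bibitem{GIC12} T. Gateva-Ivanova, P. Cameron, \emph{Multipermutation solutions of the Yang-Baxter equation}, Comm. Math. Phys. 309 (2012), 583--621.

\bibitem{HJP} J. Hora, P. Jedli\v cka, A. Pilitowska, \emph{Non-involutive solutions of the Yang-Baxter equation of multipermutation level 2}, arXiv:2407.00755.

\bibitem{JPSZ} P. Jedli\v cka, A. Pilitowska, D. Stanovsk\'y, A. Zamojska-Dzienio, \emph{The structure of medial quandles}, J. Algebra 443 (2015), 300--334.

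\bibitem{JPZ} P. Jedli\v cka, A. Pilitowska, A. Zamojska-Dzienio, \emph{The construction of multipermutation solutions of the Yang-Baxter equation of level 2}, J. Combin. Theory Ser. A 176 (2020), 105295; numbering as in arXiv:1901.01471.

\bibitem{Rump05} W. Rump, \emph{A decomposition theorem for square-free unitary solutions of the quantum Yang-Baxter equation}, Adv. Math. 193 (2005), 40--55.

\bibitem{Rump22} W. Rump, \emph{Classification of non-degenerate involutive set-theoretic solutions to the Yang-Baxter equation with multipermutation level two}, Algebr. Represent. Theory 25 (2022), 1293--1307.

\end{thebibliography}

\end{document}
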